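# THE POWER ENVELOPE FOR TESTING WHITE NOISE UNDER UNKNOWN DEPENDENCE

Claude

*Autonomous unpublished manuscript*

Portmanteau tests with a growing number of lags keep their level when the white noise is dependent in an unknown way. We determine how powerful a test with this property can be. First we construct a test with a standard normal null limit, uniformly over weakly dependent white noises. Its local power exceeds that of Hong's test in every direction and for every geometrically dependent noise except iid Gaussian noise, for which the two agree. The Box–Pierce and Hong tests are therefore asymptotically inadmissible among robust tests, and their loss of efficiency is unbounded. We then prove that no robust test has larger maximin power than the new one when the noise has a smooth conditional density, as it does in Gaussian and Student GARCH models. For iid and symmetric GARCH noise with standardized Fisher information $J$, the best attainable efficiency relative to Hong's test is exactly $\sqrt{2J-1}$.

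## 1 Introduction

Let $X_1,\dots,X_n$ be observations of a mean zero stationary process with variance $\sigma^2$ and autocorrelations $\rho(j)$. The white noise problem is to test
$$H_0:\ \rho(j)=0\text{ for all }j\ne0\qquad\text{against}\qquad H_1:\ \rho(j)\neq0\text{ for some }j\ne0 .$$
The null hypothesis allows the observations to be dependent, as in GARCH, bilinear and all-pass models.

The standard procedures add up squared sample autocorrelations $\hat\rho(j)$. For a kernel $K$ and a bandwidth $m=m_n$, put $k_j=K(j/m)$, $C(K)=\int_0^1K^2$ and $D=D(K)=\int_0^1K^4$. Hong's (1996) test rejects for large values of
$$T_n^0=(2mD)^{-1/2}\sum_{j=1}^mk_j^2\{n\hat\rho^2(j)-1\}.$$
The choice $K\equiv1$ gives the test of Box and Pierce (1970). With $m$ fixed, dependence invalidates the usual critical values [Romano and Thombs (1996)]. Shao (2011) asked whether some test has a null limit that is unaffected by unknown dependence. He showed that $T_n^0$ is such a statistic when $m\to\infty$, and Xiao and Wu (2014) weakened his dependence and bandwidth conditions.

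This raises the next question: *what is the best test that is robust to unknown dependence?* Existing optimality results are of three kinds.

- For Gaussian series, weighted portmanteau statistics are sharp minimax [Ermakov (1994), Butucea and Zgheib (2016)].
- For dependent white noise, Guay, Guerre and Lazarová (2013) obtained adaptive detection rates. Rates do not distinguish between tests whose efficiencies differ by a factor.
- For an iid null, rank tests dominate tests based on the correlogram [Hallin and Puri (1988), Hallin (1994)]. They do not keep their level under $H_0$, because they also react to nonlinear dependence.

Since $H_0$ restricts only second moments, one might expect that a robust test can use nothing beyond the correlogram. We show that this is false, and we find the exact power envelope.

A heuristic explains the answer. Take iid noise with variance one, location score $\psi$ and Fisher information $J$. Suppose the autocorrelations are $\theta_j/\sqrt n$, $j\le m$. The statistics
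$$A_j=n^{-1/2}\sum_tX_tX_{t-j},\qquad B_j=n^{-1/2}\sum_t\{\psi(X_t)-X_t\}X_{t-j}$$
are roughly independent and normal. Their means are $\theta_j$ and $(J-1)\theta_j$, and their variances are $1$ and $J-1$. The Box–Pierce test uses $|A|^2$. A score test uses $|A+B|^2$ and is $J$ times as efficient, but a dependent white noise can give $B$ a nonzero mean. Only the term $|B|^2$ has to be given up, however. What remains, $|A|^2+2A'B$, has mean shift $(2J-1)|\theta|^2$ and variance $2m(2J-1)$. Its efficiency is $\sqrt{2J-1}$.

Gaussian problems of this form are familiar from inference with weak instruments, where Anderson–Rubin and score statistics are combined; see Andrews and Stock (2007), Andrews (2016) and Lim, Wang and Zhang (2024). To our knowledge their relevance to white noise testing has not been noticed. Two difficulties have to be overcome. The test must work for a dependent noise whose score is unknown or does not exist. The converse needs stationary processes that are exactly uncorrelated and yet imitate everything else about a linear alternative. We also use Stein's characterization of the normal law, the dependence measure of Wu (2005), and the mixture method for minimax bounds [Ingster and Suslina (2003)].

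We write $|\cdot|$ for the Euclidean or Hilbert–Schmidt norm, $|\cdot|_1$ for the $\ell^1$ norm and $|\cdot|_{op}$ for the operator norm. Let $\|Y\|_p=(E|Y|^p)^{1/p}$. Spectral densities are normalized as $f_{AB}(\lambda)=\sum_k\operatorname{cov}(A_k,B_0)e^{-ik\lambda}$, and $\langle f\rangle=(2\pi)^{-1}\int_{-\pi}^\pi f$. The standard normal distribution function is $\Phi$, and $\Phi(z_\alpha)=1-\alpha$. The letters $C$ and $\kappa$ denote positive constants that may change between occurrences.

Section 2 constructs the test and Section 3 proves that it is optimal. Section 4 concludes, and Section 5 contains the proofs.

## 2 When the law of the noise is unrestricted

We consider processes $X_t=F(\dots,\varepsilon_{t-1},\varepsilon_t,\varepsilon_{t+1},\dots)$ with iid $\varepsilon_t$. Causal processes are a special case. For a function $Y$ of the innovations, let $Y^{(i)}$ be its value when $\varepsilon_i$ is replaced by an independent copy, and let $\Delta_iY=Y-Y^{(i)}$. Put
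$$\delta_p(k)=\|\Delta_0X_k\|_p,\qquad\Theta_p(X)=\sum_k\delta_p(k),\qquad\|X\|_*=\sum_k(1+|k|)^{1/4}\delta_8(k).$$
Among mean zero white noises with variance at least $1/R$, let $\mathcal W(R)$ contain those with $\|X\|_*\le R$. Let $\mathcal G(R)$ contain those with $\delta_8(k)\le Re^{-|k|/R}$. The class $\mathcal G=\bigcup_R\mathcal G(R)$ includes every noise satisfying the condition GMC(8) of Shao (2011).

A sequence of possibly randomized tests $\tau_n=\tau_n(X_1,\dots,X_n)\in[0,1]$ is called *robust of level* $\alpha\in(0,1)$ if
$$\limsup_{n\to\infty}\ \sup_{X\in\mathcal W(R)}E\tau_n\le\alpha\qquad\text{for every }R .$$

**Assumption 2.1.** The kernel $K:[0,1]\to[-1,1]$ is continuous with $K(0)=1$. Further, $\log n=o(m)$ and $m=o(n^{1/2})$.

The local alternatives are moving averages driven by a noise $u\in\mathcal G$:
$$X_t=u_t+s_t,\qquad s_t=\sum_{j=1}^ma_ju_{t-j}.\tag{1}$$
Their size is $h_n(a)=(2mD)^{-1/2}n\sum_jk_j^2a_j^2$. For $h,\bar h>0$, set
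$$\mathcal A_n(h,\bar h)=\{a\in\mathbb R^m:\ h_n(a)\ge h,\ n|a|^2\le\bar h\sqrt m\}.$$
This is the scale $m^{1/4}n^{-1/2}$ of Hong's local alternatives, but the direction may vary arbitrarily with $n$.

Enumerate as $\phi_1,\phi_2,\dots$ the functions $\cos(\sum_kv_kx_k)$ and $\sin(\sum_kv_kx_k)$, where $(v_k)_{k\in\mathbb Z}$ is rational and finitely supported. For $\phi$ in their linear span $\mathcal T$, let $\phi_t=\phi((X_{t+k})_k)$ and
$$\phi_t^\circ=\phi_t-E\phi_t-\sum_kE\{(\partial_k\phi)_t\}X_{t+k},\qquad \partial_k=\partial/\partial x_k .$$
For a process $g$ that is jointly stationary with $X$, put
$$c(k)=\sigma^{-2}\operatorname{cov}(g_k,X_0),\qquad V(g)=\tfrac12\Big\{\sigma^{-2}\operatorname{var}(g_0)+\sum_{k\in\mathbb Z}c(k)c(-k)\Big\}.$$
Taking $X=u$, define
$$\mathcal V(u)=\inf_{\phi\in\mathcal T}V(u+\phi^\circ).\tag{2}$$

Our test replaces one factor of $\hat\rho^2(j)$ by a cross-correlation of $g=X+\phi^\circ$ with $X$. Subtracting the mean derivative in $\phi^\circ$ leaves the drift under (1) unchanged, while the variance is multiplied by $V(g)$.

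Fix $d\ge1$, and choose $q$ so that $\phi_1,\dots,\phi_d$ depend only on $x_{-q},\dots,x_q$. Let $\ell=\lceil(m\log n)^{1/2}\rceil$, so that $\log n=o(\ell)$ and $\ell=o(m)$. For $q<t\le n-q$, let $\hat Y_t\in\mathbb R^d$ have entries $\phi_{i,t}-\sum_k\hat b_{ik}X_{t+k}$, where $\hat b_{ik}$ is the sample mean of $(\partial_k\phi_i)_t$.

Let $\hat r(j)$ be the sample covariance of $\hat Y_t$ and $X_{t-j}$, and let $\hat v_\beta$ be the sample variance of $X_t+\beta'\hat Y_t$, both divided by the sample variance of $X$. Sample covariances use all available terms and the divisor $n$. Put
$$\hat c_\beta(j)=\hat\rho(j)+\beta'\hat r(j),\qquad \hat V(\beta)=\tfrac12\Big\{\hat v_\beta+\sum_{|k|\le\ell}\hat c_\beta(k)\hat c_\beta(-k)\Big\}.$$
Let $\hat\beta$ minimize $\hat V(\beta)+|\beta|^2/d$ over $|\beta|\le2d$, and write $\hat c=\hat c_{\hat\beta}$. The statistic is
$$T^*_{n,d}=\frac{\sum_{j=1}^{\ell}k_j^2\{n\hat\rho^2(j)-1\}+\sum_{j=\ell+1}^mk_j^2\{n\hat\rho(j)\hat c(j)-\hat c(0)\}}{\max(\hat\omega^2,1)^{1/2}},$$
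where
$$\hat\omega^2=n\sum_{j=\ell+1}^mk_j^4\hat c^2(j)+mD\sum_{|k|\le\ell}\hat c(k)\hat c(-k).$$
The first sum in $\hat\omega^2$ protects the level when $g_t$ is correlated with the distant past of $X$, which $H_0$ permits.

**Theorem 2.1.** *Suppose Assumption 2.1 holds. There is a sequence $d_n\to\infty$, not depending on the law of the data, such that $T_n^*=T^*_{n,d_n}$ has the following properties.*

*(a) For every $R$, $\ \sup_{X\in\mathcal W(R)}\sup_x|P(T_n^*\le x)-\Phi(x)|\to0$. The same holds for $T_n^0$.*

*(b) $T_n^*\to_p\infty$ for every fixed process in $H_1$ with $\|X\|_*<\infty$.*

*(c) Let $u\in\mathcal G$ and $h,\bar h>0$. Under (1), uniformly in $a\in\mathcal A_n(h,\bar h)$,*
$$P(T_n^*>z_\alpha)=\Phi\Big(\frac{h_n(a)}{\sqrt{\mathcal V(u)}}-z_\alpha\Big)+o(1),\qquad P(T_n^0>z_\alpha)=\Phi\big(h_n(a)-z_\alpha\big)+o(1).$$
*When $\mathcal V(u)=0$, the first probability tends to one.*

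*(d) For $u\in\mathcal G$ we have $0\le\mathcal V(u)\le1$, and $\mathcal V(u)=1$ if and only if $u$ is iid Gaussian.*

**Remark 2.1.** The efficiency of $T_n^*$ relative to Hong's test is $\mathcal V(u)^{-1/2}$. The sequence $d_n$ comes from a diagonal argument, and we give no rate for it. The proof shows that each fixed $d$ already gives an explicit test satisfying (a) and (b). That test satisfies (c) with a number $\mathcal V_d(u)\le1$ in place of $\mathcal V(u)$, and $\mathcal V_d(u)\to\mathcal V(u)$.

**Example 2.1.** Suppose $u_t$ is integer valued. Take $\phi=\sin(vx_0)/v$ with rational $v\to2\pi$. Then $u_t+\phi_t^\circ\to0$ in $L^2$, so $\mathcal V(u)=0$. The new test has power tending to one against alternatives for which the power of Hong's test is arbitrarily close to $\alpha$.

## 3 When the noise has a smooth density

**Assumption 3.1.** The noise $u\in\mathcal G$ is absolutely regular, and $\|u_0\|_p<\infty$ for some $p>8$. Given its past, $u_t$ has density $\exp\{-U(\cdot,u_{t-1},u_{t-2},\dots)\}$. Almost surely, $U_t=U(u_t,u_{t-1},\dots)$ is a $C^3$ function of any finite set of its arguments. Let $U^I$ be a partial derivative of order one, two or three, and let $i$ be the largest lag involved. Then, for some $\kappa>0$ and with constants independent of $I$:

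(i) For every $c>0$, $\ \|\sup_y|U_0^I(u+y)|\|_p\le C_ce^{-\kappa i}$. The supremum is over finitely supported sequences with $\max_t|y_t|\le c$.

(ii) For orders one and two, the process $(U^I_t)$ satisfies $\delta_8(k)\le Ce^{-\kappa|k|}$.

Define the score process and the information spectrum by
$$\psi_t=\sum_{s\ge t}\frac{\partial U_s}{\partial u_t},\qquad J(\lambda)=\sigma^2f_{\psi\psi}(\lambda).$$
We show in Appendix B that $J$ is continuous and $J\ge1$.

**Theorem 3.1.** *Suppose Assumptions 2.1 and 3.1 hold. Then*
$$\mathcal V(u)=\frac1{2\pi}\int_{-\pi}^{\pi}\frac{d\lambda}{2J(\lambda)-1}.\tag{3}$$
*Suppose also that $m=o(n^{2/5})$ and $\bar h>hC(K)(2/D)^{1/2}$. Then every robust sequence of tests of level $\alpha$ satisfies*
$$\limsup_{n\to\infty}\ \inf_{a\in\mathcal A_n(h,\bar h)}E_a\tau_n\le\Phi\Big(\frac h{\sqrt{\mathcal V(u)}}-z_\alpha\Big),\tag{4}$$
*where $E_a$ is expectation under (1). The test ${\bf 1}(T_n^*>z_\alpha)$ attains this bound for all such $u$, $h$ and $\bar h$.*

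**Remark 3.1.** The tests in (4) may be designed with full knowledge of the law of $u$, so adaptation to that law costs nothing. The proof uses the level condition only along white noises that converge to $u$ in $\|\cdot\|_*$.

If the level is required only at $u$ itself, the same proof with $\zeta=0$ gives the bound with $J^2$ in place of $2J-1$. For constant $J>1$, the numbers
$$1<\sqrt{2J-1}<J$$
thus correspond to Hong's test, the best robust test, and the bound for a simple null hypothesis.

**Example 3.1.** Let $u_t$ be iid with mean zero, a moment of order greater than 8, and density $f=e^{-G}$. Assumption 3.1 holds if $G\in C^3$ and $G',G'',G'''$ are bounded. It also holds if they grow polynomially and $u_t$ has all moments. Here $J=\sigma^2\int f'^2/f$, and the optimal efficiency is $\sqrt{2J-1}$. It tends to infinity for the mixtures $\frac12N(-1,v)+\frac12N(1,v)$ as $v\to0$.

**Example 3.2.** Consider the GARCH model
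$$u_t=\sigma_t\varepsilon_t,\qquad\sigma_t^2=\alpha_0+\alpha_1u_{t-1}^2+\beta_1\sigma_{t-1}^2,$$
with positive parameters and $E(\alpha_1\varepsilon_0^2+\beta_1)^4<1$. Let $\varepsilon_t$ be standard normal, or standardized Student with more than 8 degrees of freedom, and write its density as $e^{-G}$. The process belongs to $\mathcal G$ [Shao and Wu (2007)] and is absolutely regular [Carrasco and Chen (2002)]. It has a moment of order $p>8$ because the displayed moment inequality is strict.

Here $U_t=\log\sigma_t+G(u_t/\sigma_t)$, and $\sigma_t^2$ is a positive constant plus $\sum_{i\ge1}\alpha_1\beta_1^{i-1}u_{t-i}^2$. Derivatives of $\log\sigma_t$ that involve lag $i$ are therefore bounded by $C\beta_1^{i/2}$. The supremum in (i) is at most $C_c\beta_1^{i/2}(1+\varepsilon_0^2)$ in the normal case and $C\beta_1^{i/2}$ in the Student case.

Condition (ii) follows from (i) when $i>k/2$. Otherwise, note that $U_t^I$ is a function of $\sigma_t^2$ and at most three values of $u$, with polynomially bounded gradient. Its coupling differences decay geometrically in some fractional moment. Interpolation with (i) gives (ii).

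By symmetry $\psi$ is uncorrelated, so $J$ is constant. The terms in the sum defining $\psi_0$ are orthogonal, and hence
$$J\ge E\{G'(\varepsilon_0)^2\}\,E(\sigma_0^2)\,E(\sigma_0^{-2})>1 .$$
Hong's test is thus inefficient even for conditionally Gaussian GARCH noise.

## 4 Conclusions

A white noise test can be robust to unknown dependence and still gain power from non-Gaussianity and conditional heteroscedasticity. For smooth noise, the largest possible gain is given by (3) and (4), and one test attains it without a model for the noise.

The dominance over Hong's test holds under the moment, dependence and bandwidth conditions of Shao (2011). The matching upper bound is proved under the additional Assumption 3.1 and $m=o(n^{2/5})$. We have not treated estimated residuals, fewer than eight moments, or the choice of $d$ in finite samples.

## 5 Technical Appendices

Let $\mathcal F_i=\sigma(\varepsilon_t,t\le i)$ and $\mathcal P_iY=E(Y|\mathcal F_i)-E(Y|\mathcal F_{i-1})=E(\Delta_iY|\mathcal F_i)$. Burkholder's inequality and orthogonality give, for $p\ge2$,
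$$\|Y-EY\|_p^2\le C\sum_i\|\Delta_iY\|_p^2,\qquad|\operatorname{cov}(Y,Y_1)|\le\sum_i\|\Delta_iY\|_2\|\Delta_iY_1\|_2.\tag{5}$$
The second bound also holds for the expected inner product of centered vectors. It implies
$$\sum_k(1+|k|)^{1/4}|\operatorname{cov}(A_k,B_0)|\le\|A\|_*\|B\|_* .$$

Put $Z_t^{[L]}=E(Z_t|\varepsilon_{t-L},\dots,\varepsilon_{t+L})$. Then $\|Z_t-Z_t^{[L]}\|_8\le\sum_{|k|>L}\delta_8(k)$. The $k$th dependence coefficient of $Z-Z^{[L]}$ is at most twice this number, and also at most $2\delta_8(k)$. Hence
$$\sup_{\|Z\|_*\le R}\Theta_8(Z-Z^{[L]})\to0\qquad\text{as }L\to\infty.\tag{6}$$
Call a process *geometric* if $\delta_8(k)\le Ce^{-\kappa|k|}$. The same approximation shows that joint cumulants of up to four geometric processes decay geometrically in the distance between the extreme time indices.

Let $\mathbf T(f)$ be the $m\times m$ Toeplitz matrix with symbol $f$, and let $\mathbf K=\operatorname{diag}(k_j{\bf 1}(j>\ell))$. Uniformly over compact sets of continuous symbols,
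$$m^{-1}\operatorname{tr}\prod_{i=1}^4\{\mathbf K\mathbf T(f_i)\}\to D\,\langle f_1f_2f_3f_4\rangle.\tag{7}$$
For exponential symbols this is the convergence of a Riemann sum. The general case follows by multilinearity and $|\mathbf T(f)|_{op}\le\sup|f|$.

Appendix A proves Theorem 2.1, and Appendix B proves Theorem 3.1.

### 5.1 Appendix A

Given a fixed finite number of centered stationary processes $Z^a$, let $S$ be the vector with entries
$$S_{ab}(j)=n^{-1/2}\sum_{t=1}^n\{Z_t^aZ_{t-j}^b-E(Z_t^aZ^b_{t-j})\},\qquad1\le j\le m.$$

**Lemma 5.1.** *(a) For $p\in\{4,8\}$ and centered processes $A$ and $B$,*
$$\Big\|\sum_tv_tA_t\Big\|_p\le C\Theta_p(A)|v|,\qquad\Big\|\sum_{s,t}v_{st}(A_sB_t-EA_sB_t)\Big\|_{p/2}\le C\Theta_p(A)\Theta_p(B)|v|.$$
*Stationarity is not needed here if $\delta_p(k)$ is defined as $\sup_t\|\Delta_{t-k}A_t\|_p$.*

*Now let $\Theta_8(Z^a)\le1$ for all $a$, let $m^2\le n$, and let $M$ be symmetric with $|M|_{op}\le1$.*

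*(b) $\|v'S\|_4\le C|v|$ and $\operatorname{var}(S'MS)\le Cm$.*

*(c) The contribution of the fourth cumulants of $Z$ to $E(S'MS)$ is at most $C\sqrt m$ in absolute value.*

*Proof of Lemma 5.1.* (a) The first bound follows from (5) and Young's convolution inequality. For the second, write $\Delta_i(A_sB_t)=(\Delta_iA_s)B_t+A_s^{(i)}\Delta_iB_t$. By the first bound, $\Delta_i$ of the double sum has $L^{p/2}$ norm at most
$$C\Theta_p(B)\sum_s\|\Delta_iA_s\|_p|v_{s\cdot}|+C\Theta_p(A)\sum_t\|\Delta_iB_t\|_p|v_{\cdot t}|.$$
Apply (5) and Young's inequality again.

(b) The first assertion follows from (a). For the second we suppress the finite sums over $a$. Let $\delta(k)$ be the sum of the coefficients $\delta_8(k)$ of the processes. Sums over $s$ and $t$ run from $1-m$ to $n$. Put $e_i=\sum_s\delta(s-i)$, so that $e_i\le C$ and $\sum_ie_i\le Cn$.

Since $S$ is quadratic in $Z$,
$$\Delta_iS=n^{-1/2}\sum_s(\Delta_iZ_s)\mathbf D_s+R_i.\tag{8}$$
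Here $\mathbf D_s=\sqrt n\,\partial S/\partial Z_s$ is a sum of boundedly many vectors whose entries are $Z^b_{s\pm j}$ or zero. The entries of $R_i$ are $-n^{-1/2}\sum_{t=1}^n\Delta_iZ_t^a\Delta_iZ_{t-j}^b$. Bounding $|R_i|$ by $|R_i|_1$ gives
$$\|\mathbf D_s\|_8\le C\sqrt m,\qquad\|R_i\|_4\le Cn^{-1/2}e_i,\qquad\|\Delta_iS\|_4\le C(m/n)^{1/2}e_i.\tag{9}$$

Let $\mu_{st}=E(\mathbf D_s'M\mathbf D_t)$. Since $|M|\le C\sqrt m$, part (a) gives $\|\mathbf D_s'M\mathbf D_t-\mu_{st}\|_4\le C\sqrt m$. Also $|\mu_{st}|\le Cm$ and $\sum_t|\mu_{st}|\le C\sum_{j,k}|M_{jk}|\le Cm^{3/2}$. Thus $\sum_t\mu_{st}^2\le Cnm$.

We claim that $G_s=\mathbf D_s'MS$ satisfies $\|G_s\|_{8/3}\le C\sqrt m$. Put $f_i=\sum_{|j|\le m}\delta(s+j-i)$, so that $f_i\le C$ and $\sum_if_i\le Cm$. We have $\Delta_iG_s=(\Delta_i\mathbf D_s)'MS^{(i)}+\mathbf D_s'M\Delta_iS$, and each entry of $MS^{(i)}$ is bounded in $L^4$. By (8) and (9),
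$$\|\Delta_iG_s\|_{8/3}\le Cf_i+Cn^{-1/2}\sum_t\delta(t-i)(\sqrt m+|\mu_{st}|)+C(m/n)^{1/2}e_i.$$
The squares of the right side sum to at most $Cm$. Moreover $|EG_s|\le C\sum_if_i(m/n)^{1/2}\le C\sqrt m$ by (5). This proves the claim.

Finally, $\Delta_i(S'MS)=2(\Delta_iS)'MS-(\Delta_iS)'M\Delta_iS$. By (8), (9) and the claim, its $L^2$ norm is at most $C(m/n)^{1/2}e_i$. Now use (5).

(c) We use a resampling formula for covariances; compare Chatterjee (2008). In the $i$th term below, a tilde means that all innovations after time $i$ are replaced by further independent copies. Then
$$E(S'MS)=\sum_iE\{(\mathcal P_iS)'M\mathcal P_iS\}=\tfrac12\sum_iE\{(\Delta_iS)'M\Delta_i\tilde S\}.$$
Insert (8). By (9), the terms containing $R_i$ or $\tilde R_i$ total $O(\sqrt m)$. Apply (a) with the paired innovations. It shows that replacing $\mathbf D_s'M\tilde{\mathbf D}_t$ by its mean costs at most $Cn^{-1}\sum_ie_i^2\sqrt m$. Hence
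$$E(S'MS)=\frac1n\sum_{i,s,t}E(\mathcal P_iZ_s\,\mathcal P_iZ_t)\,E(\mathbf D_s'M\tilde{\mathbf D}_t)+O(\sqrt m).$$
Since $E(Z_s\tilde Z_t)=\sum_{i'\le i}E(\mathcal P_{i'}Z_s\mathcal P_{i'}Z_t)$, the leading term depends only on the covariances of the projections.

Let $(\xi_{i,k})_k$, $i\in\mathbb Z$, be iid Gaussian families with the covariances of $(\mathcal P_0Z_k)_k$. The Gaussian process $\sum_i\xi_{i,t-i}$ has $\Theta_8\le C$. It has the same leading term and the same covariances as $Z$, and its fourth cumulants vanish. Subtracting the two formulas proves (c). ◇

**Lemma 5.2.** *Let the $Z^a$ depend on $n$, with $\|Z^a\|_*$ bounded, and put $\gamma_{ab}(k)=\operatorname{cov}(Z_k^a,Z_0^b)$. Suppose that $m\to\infty$, $m^2/n\to0$, $\gamma_{00}(0)=1$ and $\sum_{j\ge1}\gamma_{00}^2(j)=o(1/m)$. Retain in $S$ only the entries $S_a(j)=S_{a0}(j)$. Let $\Sigma=\operatorname{cov}(S)$ and $\Gamma_{aj,bk}=\gamma_{ab}(j-k)$.*

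*(a) For bounded weights $w_j$, $\ \sum_jw_j\{ES_a(j)S_b(j)-\gamma_{ab}(0)\}=o(\sqrt m)$.*

*(b) If $L_n\to\infty$, the restriction of $\Sigma-\Gamma$ to lags above $L_n$ tends to zero in operator norm. Also $|\Sigma-\Gamma|=o(\sqrt m)$.*

*(c) Let $M$ be symmetric, and let $|M|_{op}$ and $|v|$ be bounded. Then $\xi=m^{-1/2}(S'MS-\operatorname{tr}M\Sigma)+v'S$ satisfies*
$$Ee^{i\xi}-\exp\{-m^{-1}\operatorname{tr}(M\Sigma)^2-v'\Sigma v/2\}\to0 .$$

*Proof of Lemma 5.2.* Write $\Sigma^{(4)}$ for the fourth cumulant part of $\Sigma$. Then
$$\Sigma_{aj,bk}=\sum_{|t|<n}\Big(1-\frac{|t|}n\Big)\{\gamma_{ab}(t)\gamma_{00}(t-j+k)+\gamma_{a0}(t+k)\gamma_{0b}(t-j)\}+\Sigma^{(4)}_{aj,bk}.\tag{10}$$
Consider replacing $Z$ by $Z^{[L]}$, one factor at a time. By multilinearity, Lemma 5.1 and (6), each of the following changes tends to zero as $L\to\infty$, uniformly in $n$:

- the change in $\Sigma$, in operator norm;
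- the change in $m^{-1/2}\operatorname{tr}M\Sigma^{(4)}$;
- the change in $\xi$, in $L^2$.

For $Z^{[L]}$, both $\Sigma^{(4)}$ and the second product in (10) vanish if $\max(j,k)>6L$.

(a) The preceding facts show that the cumulant contribution is $o(\sqrt m)$. For $j=k$, the first product in (10) sums to $\gamma_{ab}(0)+o(m^{-1/2})$. The second has a bounded absolute sum over $j$ and $t$.

(b) Uniform summability of the covariances gives $\sum_{j\ge1}|\gamma_{00}(j)|\to0$. For $Z^{[L]}$ and lags above $6L$, only the first product in (10) remains. It defines a block Toeplitz matrix whose coefficients approach those of $\Gamma$ in $\ell^1$, as $n\to\infty$ and then $L\to\infty$. This proves the first assertion. For the second, take $L_n=o(m)$ and use that $|\Sigma|_{op}$ and $|\Gamma|_{op}$ are bounded.

(c) It suffices to treat $Z^{[L]}$ for fixed $L$. Fix $N$, and split $1,\dots,n$ into $N$ equal blocks separated by gaps of length $m+2L$, discarding a bounded remainder. Let $S_1,\dots,S_N$ be the analogues of $S$ for these blocks. They are iid. Only $O(m)$ time points are lost, so Lemma 5.1(a) gives
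$$E\Big|S-N^{-1/2}\sum_bS_b\Big|^2=O(m^2/n)\to0 .$$
We may therefore replace $S$ by this normalized sum, and $\Sigma$ by $\operatorname{cov}(S_1)$.

By Lemma 5.1(b), the diagonal part $m^{-1/2}N^{-1}\sum_bS_b'MS_b$ has variance $O(1/N)$. The rest of $\xi$ is
$$m^{-1/2}N^{-1}\sum_{b\ne c}S_b'MS_c+N^{-1/2}\sum_bv'S_b.$$
This is affine in each $S_b$. The coefficient vector is independent of $S_b$ and has $L^4$ norm $O(N^{-1/2})$.

Replace the $S_b$ successively by Gaussian vectors with the same covariance. By Taylor's formula and $\|w'S_b\|_4\le C|w|$, each replacement changes the characteristic function by $O(N^{-3/2})$. Restoring the centered Gaussian diagonal part costs $O(N^{-1/2})$.

For Gaussian $S$, diagonalization gives $\xi=\sum_i\{\lambda_i(G_i^2-1)+w_iG_i\}$ with iid standard normal $G_i$. Here $\max|\lambda_i|=O(m^{-1/2})$ and $\sum_i(\lambda_i^2+w_i^2)=O(1)$. The assertion follows from the explicit characteristic function. Let $n$, then $N$, then $L$ tend to infinity. ◇

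Fix $d$. Let $Y_t=(\phi_{i,t}^\circ)_{i\le d}$ and $r(j)=\sigma^{-2}\operatorname{cov}(Y_j,X_0)$. Let $V_n(\beta)$ be $V(X+\beta'Y)$ with its sum restricted to $|k|\le\ell$. Let $\beta_n$ minimize $V_n(\beta)+|\beta|^2/d$ over $|\beta|\le2d$.

**Lemma 5.3.** *Let $X$ depend on $n$, with $\|X\|_*$ and $1/\sigma$ bounded. Suppose that either $X$ is white noise, or*
$$n\sum_{j\ge1}\rho^2(j)=O(\sqrt m)\quad\text{and}\quad n\sum_{j>\ell}|r(j)|^2\to0.\tag{11}$$
*Then $\liminf V_n(\beta_n)>0$. Both $T_n^0-h_n(\rho)$ and $T_{n,d}^*-h_n(\rho)V_n(\beta_n)^{-1/2}$ converge in law to $N(0,1)$.*

*Proof of Lemma 5.3.* Dividing $X$, $Y$ and $\hat Y$ by $\sigma$, we may assume $\sigma=1$. The entries of $Y$ have bounded $\|\cdot\|_*$.

*Step 1: the sample correlations.* Sample means, sample variances and the $\hat b_{ik}$ have errors $O_p(n^{-1/2})$. By Lemma 5.1(a), for $L\in\{\ell,m\}$,
$$\sum_{|j|\le L}\{|\hat\rho(j)-\rho(j)|^2+|\hat r(j)-r(j)|^2\}=O_p(L/n).\tag{12}$$
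This bound uses neither whiteness nor (11).

Take $Z^0=X$. Under the hypotheses of the lemma we have, more precisely,
$$\sqrt n\hat\rho(j)\approx\sqrt n\rho(j)+S_0(j)\quad(1\le j\le m),\qquad\sqrt n\hat r(j)\approx\sqrt nr(j)+S_Y(j)\quad(\ell<j\le m),\tag{13}$$
where each error vector has Euclidean norm $o_p(1)$. Indeed, the $O(m)$ missing summands per lag contribute $O_p(m/\sqrt n)$. Estimating the means and the derivative coefficients contributes $O_p((m/n)^{1/2})$, because $\ell>q$. Estimating the variance contributes $O_p\{(m/n)^{1/2}+(\sum_{j>\ell}|r(j)|^2)^{1/2}\}=o_p(1)$.

*Step 2: the coefficients.* Pass to a subsequence along which the quadratic polynomials $V_n$ converge to some $V_\infty$. Since $f_{XX}\to1$ uniformly, Bessel's inequality gives $V_\infty\ge0$, and $V_\infty(0)=1$. In particular $V_\infty$ is convex. The penalized limit thus has a unique minimizer $\beta_\infty$, and $|\beta_\infty|^2\le d$, so it lies inside the ball.

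Suppose $V_\infty(\beta_\infty)=0$. Then $\nabla V_\infty(\beta_\infty)=0$, and the first order condition forces $\beta_\infty=0$. This contradicts $V_\infty(0)=1$. Hence $\liminf V_n(\beta_n)>0$. The penalized Hessian is bounded below, so (12) also gives
$$\hat\beta-\beta_n=O_p((\ell/n)^{1/2}).\tag{14}$$

*Step 3: the statistic with $\beta_n$ in place of $\hat\beta$.* Put
$$g=X+\beta_n'Y,\qquad\nu_j=\sqrt n\beta_n'r(j),\qquad\omega_n^2=2mDV_n(\beta_n)+\sum_{j=\ell+1}^mk_j^4\nu_j^2 .$$
Substitute (13) in the numerator. By the Cauchy–Schwarz inequality, the errors in (13) contribute $o_p(\omega_n)$. Products of $\sqrt n\rho$ with $S$ contribute $O_p(m^{1/4})$, by Lemma 5.1(b). The product of $\sqrt n\rho$ with $\nu$ is zero or $o(m^{1/4})$. Also $\sum_{j\le\ell}k_j^2\{S_0^2(j)-1\}=O_p(\sqrt\ell)$, by Lemmas 5.1(b) and 5.2(a) with $\ell$ in place of $m$. The numerator therefore equals
$$\sqrt{2mD}\,h_n(\rho)+\sum_{j=\ell+1}^mk_j^2\{S_0(j)S_g(j)-c(0)\}+\sum_{j=\ell+1}^mk_j^2\nu_jS_0(j)+o_p(\omega_n).\tag{15}$$

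The first sum has mean $o(\sqrt m)$, by Lemma 5.2(a). If $M$ is its symmetric matrix, then Lemma 5.2(b) and (7) give
$$2\operatorname{tr}(M\Sigma)^2=mD\langle f_{gg}+f_{gX}^2\rangle+o(m)=2mDV_n(\beta_n)+o(m).$$
The second sum has variance $(1+o(1))\sum k_j^4\nu_j^2$, by Lemma 5.2(b). By Lemma 5.2(c), the total of the two sums divided by $\omega_n$ converges to $N(0,1)$.

Next, (13) and Lemmas 5.1(b) and 5.2(a) give
$$n\sum_{j=\ell+1}^mk_j^4\hat c_{\beta_n}^2(j)=mD\operatorname{var}(g_0)+\sum_{j=\ell+1}^mk_j^4\nu_j^2+o_p(\omega_n^2).$$
Together with (12), this shows that $\hat\omega^2/\omega_n^2\to_p1$. The assertion for $T_n^0$ follows from (15) with $\beta_n$ replaced by zero.

*Step 4: the effect of $\hat\beta$.* The numerator is affine in $\beta$. The expansion leading to (15) shows that the coefficient of each $\beta_i$ is $O_p(\sqrt n)$. The square root of the first sum in $\hat\omega^2$ is Lipschitz in $\beta$, with constant $O_p(\sqrt n)$. By (14), both quantities change by $O_p(\sqrt\ell)=o_p(\omega_n)$ when $\beta_n$ is replaced by $\hat\beta$. The second term of $\hat\omega^2$ changes by $o_p(m)$. ◇

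*Proof of Theorem 2.1.* First fix $d$. Lemma 5.3 applies to every sequence in $\mathcal W(R)$, which gives (a) for $T_{n,d}^*$ and $T_n^0$.

By (12), the numerator of $T^*_{n,d}$ is $n\sum_{j\ge1}\rho^2(j)+o_p(n)$ and its denominator is $O_p(\sqrt n)$. Hence $T_{n,d}^*\to_p\infty$, uniformly over processes for which $\|X\|_*$, $1/\sigma^2$ and $1/\sum_{j\ge1}\rho^2(j)$ are bounded.

Now let $u\in\mathcal G(R)$ and $n|a|^2\le R\sqrt m$, where both may depend on $n$. Then
$$\|s_t\|_8\le C|a|,\qquad\|s\|_*\le Cm^{3/4}|a|\to0,\qquad\sqrt n\,\big|(\rho(j)-a_j)_{1\le j\le m}\big|\le C\sqrt n|a||a|_1\to0 ,$$
and $\rho(j)=0$ for $j>m$. This gives the first part of (11), and $h_n(\rho)=h_n(a)+o(1)$.

For the second part, Taylor's formula gives
$$Y_t(X)=Y_t(u)+\sum_{|k|\le q}\xi_t^ks_{t+k}+\text{constant}+R_t,\qquad\|R_t\|_2\le C|a|^2.$$
Here $\xi_t^k$ is the vector of derivatives $(\partial_k\phi_i)_t$ evaluated at $u$, *minus its mean*. The covariance of $\xi_t^ks_{t+k}$ with $X_{t-j}$ is therefore a sum of third cumulants of geometric processes, with absolutely summable weights. It is $O(e^{-\kappa j})$, and so is the covariance of $Y_t(u)$ with $X_{t-j}$. Applying Bessel's inequality to $R_t$, we obtain
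$$n\sum_{j>\ell}|r(j)|^2\le Cn(e^{-\kappa\ell}+|a|^4)\to0 .$$

Let $\mathcal V_d(u)$ be the value of $V(u+\beta'Y(u))$ at the minimizer of this function plus $|\beta|^2/d$. The coefficients of $V_n$ differ from those of $V(u+\beta'Y(u))$ by $o(1)$. So $V_n(\beta_n)-\mathcal V_d(u)\to0$, and Lemma 5.3 yields
$$T_{n,d}^*-h_n(a)\mathcal V_d(u)^{-1/2}\to_DN(0,1),\qquad T_n^0-h_n(a)\to_DN(0,1).$$
Any fixed $\phi\in\mathcal T$ is available for large $d$, with a penalty tending to zero. Hence $\mathcal V_d(u)\to\mathcal V(u)$.

For each $d$, we have now proved three uniform limit statements. Apply them with all class bounds equal to $d$. Let $e_{n,d}$ be the largest of the two uniform Kolmogorov distances and the supremum of $P(T_{n,d}^*\le d)$ over the alternatives in the consistency statement. Since $e_{n,d}\to0$ for each $d$, there is a sequence $d_n\to\infty$ with $e_{n,d_n}\to0$. This proves (a)–(c).

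For (d), Bessel's inequality gives $V\ge0$, and
$$V(u+\phi^\circ)=1+2\sigma^{-2}E(u_0\phi_0^\circ)+V(\phi^\circ).$$
Thus $\mathcal V(u)\le1$. Equality holds if and only if $E(u_0\phi_0)=\sigma^2E(\partial_0\phi)_0$ for all $\phi\in\mathcal T$. By continuity and stationarity, this says that every finite dimensional characteristic function $\varphi$ of $u$ satisfies $\partial\varphi/\partial v_k=-\sigma^2v_k\varphi$ for all $k$. The unique solution is $\exp(-\sigma^2|v|^2/2)$. ◇

### 5.2 Appendix B

Assumption 3.1 is in force. We rescale so that $\sigma=1$, and write $\partial_t=\partial/\partial u_t$. A *local function* is a bounded function of finitely many $u_t$ whose derivatives of all orders are bounded. Its shifts have geometrically decaying $\delta_{p'}$ for every finite $p'$. By (i), (ii) and Hölder's inequality, $\psi$ and its products with local functions are geometric.

Given $(u_t)_{t\le0}$, the vector $(u_1,\dots,u_N)$ has density $e^{-\mathcal H}$, where $\mathcal H=\sum_{t=1}^NU_t$. For $1\le t\le N$,
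$$E(\partial_tF)=E(F\,\partial_t\mathcal H),\qquad\|\partial_t\mathcal H-\psi_t\|_8\le Ce^{-\kappa(N-t)}.\tag{16}$$
The first formula is integration by parts. It holds for $C^1$ functions $F$ such that $F$, $\partial_tF$ and $F\partial_t\mathcal H$ are integrable.

Let $N\to\infty$ and use stationarity. We get $E\partial_tF=E(F\psi_t)$ when $F$ is a local function, or a local function times some $u_s$. In particular $E\psi_t=0$ and $E(\psi_tu_s)={\bf 1}(s=t)$. Thus $\psi-u$ is uncorrelated with $u$ at all lags, and its spectral density is $J-1\ge0$. The function $J$ is continuous because $\psi$ is geometric.

An *array* is a family $(\chi^k)_{|k|\le q}$ of local functions of $u_{-q},\dots,u_q$. Write $\chi_t^k$ for the shift of $\chi^k$ by $t$. The *score* of the array is the centered geometric process
$$\zeta_t=\sum_k(\psi_{t+k}\chi_{t+k}^k-\partial_{t+k}\chi^k_{t+k}).$$
Integration by parts gives
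$$E(\zeta_0u_k)=E\chi^k,\tag{17}$$
where $\chi^k=0$ for $|k|>q$. The array is *centered* if $E\chi^k=0$ for all $k$.

**Lemma 5.4.** *There are centered arrays for which $\|\zeta_0-(\psi_0-u_0)\|_2$ is arbitrarily small.*

*Proof of Lemma 5.4.* We first show that the scores of all arrays are dense among centered square integrable functions of $u$. Let such a function $G$ be orthogonal to every $\psi_k\chi-\partial_k\chi$ with $\chi$ local. Fix $L$, and put $x=(u_{-L},\dots,u_L)$ and $\mathcal O_L=\sigma(u_t,|t|>L)$.

Condition on $u_t$ for $t<-L$ and for $L<t\le N$. The density of $x$ is then proportional to $\exp[-\sum_{t=-L}^N\{U_t(x)-U_t(0)\}]$. By (i), the exponent converges almost surely in $C^1$ on compact sets as $N\to\infty$. By martingale convergence, the conditional laws converge weakly. Hence $x$ has a positive $C^1$ density $\pi$ given $\mathcal O_L$, and $-\partial_k\log\pi=\psi_k$.

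Take $\chi=\chi_1(x)\chi_2$, where $\chi_1$ is smooth with compact support and $\chi_2$ is a local function of the other coordinates. The orthogonality gives $\int G\,\partial_k(\chi_1\pi)\,dx=0$ almost surely, for $|k|\le L$. This holds simultaneously for a countable $C^1$-dense family of $\chi_1$. So $G$ has zero distributional gradient in $x$, and it is $\mathcal O_L$-measurable up to null sets.

This is true for every $L$. The double tail field $\bigcap_L\mathcal O_L$ of an absolutely regular stationary sequence is trivial [see Bradley (2005)]. Hence $G=0$.

Choose an array with $\|\zeta_0-(\psi_0-u_0)\|_2\le\epsilon$. By (17) and Bessel's inequality, $\sum_k(E\chi^k)^2\le\epsilon^2$. Centering the array subtracts $\sum_k(E\chi^k)\psi_k$ from $\zeta_0$, and this has norm at most $\epsilon\sup\sqrt J$. ◇

From now on $m=o(n^{2/5})$, $\theta=\sqrt n\,a$, and $a_j=0$ for $j\le\ell$. Call $\theta$ *typical* if $a\in\mathcal A_n(h,\bar h)$ and $(\sum_j\theta_j)^2\le m$. All estimates are uniform over typical $\theta$. With $\eta=m^{1/4}n^{-1/2}$,
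$$|a|=O(\eta),\qquad n\eta^3\to0,\qquad\sqrt m\,|a|_1=O(m^{5/4}n^{-1/2})\to0.\tag{18}$$
For a fixed array we study the process
$$X_t=u_t+y_t+z_t,\qquad y_t=\sum_k\chi_t^ks_{t-k},\qquad z_t=b_0+\sum_{j\ge1}b_j(u_{t-j}+y_{t-j}),\tag{19}$$
where $b_0=O(\eta^3)$ and $\sum_{j\ge1}|b_j|=O(\eta^2)$. The alternative (1) is the case $\chi^0=1$, with all other $\chi^k$ and all $b_j$ equal to zero. Its score is $\psi$. The next lemma supplies the least favorable null processes.

**Lemma 5.5.** *For a centered array and large $n$, the $b_j$ can be chosen so that (19) is a mean zero white noise and $\|X-u\|_*\to0$.*

*Proof of Lemma 5.5.* Hölder's inequality and $p>8$ give $\|y\|_*\le C\sum_jj^{1/4}|a_j|\to0$.

The $\chi^k$ are centered, and $s_t$ involves only lags above $\ell$. Hence $Ey_t=O(e^{-\kappa\ell})$. The cross-covariances of $y$ and $u$ at lag $j$ are sums of third cumulants, and they are $O(e^{-\kappa(|j|+\ell)})$.

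Expand $\operatorname{cov}(y_t,y_{t-j})$ in cumulants. The terms that pair $\chi$ with $\chi$ and $s$ with $s$ are $O(\eta^2e^{-\kappa|j|})$. The other pairing and the fourth cumulants are $O(e^{-\kappa(|j|+\ell)})$.

Since $\log n=o(\ell)$, the spectral density $f$ of $u+y$ equals $1+O(\eta^2)$ in the Banach algebra of Fourier series with norm $\sum_j(1+|j|)^{1/4}|f_j|$. In this algebra write $\log f=c_0+c_++\bar c_+$, where $c_+$ contains the positive lags. Define $b_j$, $j\ge1$, by
$$1+\sum_{j\ge1}b_je^{-ij\lambda}=e^{-c_+(\lambda)}.$$
Then $\sum_jj^{1/4}|b_j|=O(\eta^2)$, and $X$ has the constant spectral density $e^{c_0}$. Finally take $b_0=-(1+\sum_{j\ge1}b_j)Ey_t$. ◇

Put $N=n+q$. Let $\Psi u$ be the sequence $(u_t)_{t\le N}$ with $u_1,\dots,u_n$ replaced by $X_1,\dots,X_n$. For $\ell<j\le m$, define
$$W_j(u)=n^{-1/2}\sum_{t=1}^n\sum_k(\chi_t^k\partial_t\mathcal H-\partial_t\chi_t^k)u_{t-k-j},\qquad\Sigma_W=E(WW').$$
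By (16), $EW=0$. Take $Z^0=u$, and retain only the lags $\ell<j\le m$ in $S_\zeta$. Up to end effects, $W$ equals $S_\zeta$. More precisely, (16) and (17) give
$$\|W-S_\zeta\|_2=O((m/n)^{1/2}).\tag{20}$$
In particular $|\Sigma_W|_{op}=O(1)$.

**Lemma 5.6.** *(a) $\ |W(\Psi u)-W(u)-\Sigma_W\theta|=O_p(m/\sqrt n)$.*

*(b) Uniformly over measurable functions $0\le\tau\le1$,*
$$E\tau(\Psi u)\le(1+o(1))\,E\big[\tau(u)\exp\{\theta'W(u)-\tfrac12\theta'\Sigma_W\theta\}\big]+o(1).$$

*Proof of Lemma 5.6.* Gradients are taken in $(u_1,\dots,u_N)$, with the past held fixed. We regard $y$, $z$ and $e=y+z$ as vectors in $\mathbb R^N$ whose last $q$ entries are zero. We have $\|y_t\|_8=O(\eta)$ and $\|z_t\|_8=O(\eta^2)$. Thus $\max_t|e_t|\le1$ with probability tending to one, and on this event (i) bounds the Taylor remainders below.

Observe that $\theta'W=y'\nabla\mathcal H-\operatorname{tr}\nabla y$. By (16), $E(y'\nabla W_j)=E(W_j\,\theta'W)=(\Sigma_W\theta)_j$. Further,
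$$y'\nabla(\theta'W)=y'(\nabla^2\mathcal H)y+\{(\nabla y)y\}'\nabla\mathcal H-y'\nabla(\operatorname{tr}\nabla y).$$
Applying (16) to the middle term gives
$$\theta'\Sigma_W\theta=EQ,\qquad Q=y'(\nabla^2\mathcal H)y+\operatorname{tr}(\nabla y)^2.\tag{21}$$

(a) On the event above, $W_j(\Psi u)-W_j(u)-y'\nabla W_j$ has $L^2$ norm $O(\sqrt n\eta^2)=O((m/n)^{1/2})$. It remains to show that $y'\nabla W_j$ has standard deviation of this order.

By the product rule, $y'\nabla W_j$ is a sum of terms $n^{-1/2}\sum_{t\in I}A_ts_{t+k}$. Here $I$ is an interval of length at most $N$ and $k$ is an integer. The stationary process $A$ is a product of local functions, at most one value of $u$, and at most one first or second derivative of $U$. By (i), (ii) and Hölder's inequality, the sum of $\|A_0\|_4+\Theta_4(A)$ over all terms is bounded uniformly in $j$.

By Lemma 5.1(a), the centered parts $A-EA$ contribute a standard deviation $O(|a|)$. For the constant parts, whiteness of $u$ and typicality give
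$$n^{-1}\operatorname{var}\Big(\sum_{t\in I}s_t\Big)\le C\Big(\sum_ja_j\Big)^2+\frac{2m}n|a|_1^2=O(m/n).$$
Summing the squared bounds over $j$ proves (a).

(b) Let $\mathcal C\subset\mathbb R^N$ be the convex set on which $|s_t|\le n^{-1/4}$ for all $|t|\le 2n$ with $t\le N$. Its complement has probability $O(n^3\eta^8)=O(m^2/n)\to0$.

Bounding row and column sums shows that, on $\mathcal C$,
$$|\nabla y|_{op}=O(n^{-1/4}+|a|_1),\qquad|\nabla z|_{op}=O(\eta^2).$$
So $\Psi$ is injective on $\mathcal C$ for large $n$, with positive Jacobian. Also $|\nabla y|^2=O_p(n\eta^2)=O_p(\sqrt m)$ and $\operatorname{tr}\nabla z=\sum_{t,j}b_j\partial_ty_{t-j}=O_p(n\eta^3)$. By (18), $|\nabla e|_{op}|\nabla e|^2=o_p(1)$. Expanding the logarithm gives
$$\log\det(I+\nabla e)=\operatorname{tr}\nabla y-\tfrac12\operatorname{tr}(\nabla y)^2+o_p(1).$$

Next, (16) and Lemma 5.1(a) give $\|\sum_{t=1}^nu_{t-j}\partial_t\mathcal H\|_2\le C\sqrt n$ for all $j\ge1$. Therefore $z'\nabla\mathcal H=O_p(\sqrt n\eta^2+n\eta^3)$. By Taylor's formula,
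$$\mathcal H(\Psi u)-\mathcal H(u)=y'\nabla\mathcal H+\tfrac12y'(\nabla^2\mathcal H)y+o_p(1).$$

Since $\partial_ry_t=0$ for $r>t+q$, only entries with $|r-t|\le q$ enter $\operatorname{tr}(\nabla y)^2$. Hence $Q$ is a sum of terms $\sum_{t\in I}A_ts_{t+k}s_{t+k'}$, again with $\|A_0\|_4+\Theta_4(A)$ summable over the terms. Since $\|s_t\|_8\le C|a|$ and $\Theta_8(s)\le C|a|_1$, (5) gives
$$\|Q-EQ\|_2\le C\sqrt n|a||a|_1\to0 .$$

Combine these expansions with (21). Then use (a) and $|\theta|m/\sqrt n\to0$. This gives
$$\log\frac{e^{-\mathcal H(u)}}{e^{-\mathcal H(\Psi u)}\det\nabla\Psi}=\theta'W(u)+\tfrac12\theta'\Sigma_W\theta+o_p(1)=\theta'W(\Psi u)-\tfrac12\theta'\Sigma_W\theta+o_p(1).$$
Restrict $E\tau(\Psi u)$ to the part of $\mathcal C$ on which the last error is bounded by a sequence tending slowly to zero. The discarded set has probability $o(1)$. The change of variables $x=\Psi u$, conditionally on the past, proves (b). ◇

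*Proof of Theorem 3.1.* We first prove (3). Put $w=1/(2J-1)$, with Fourier coefficients $w_k=w_{-k}$. Define in $L^2$
$$g_t^*=\sum_kw_k(2\psi_{t-k}-u_{t-k}).$$
Then $f_{g^*\psi}=1$, $f_{g^*u}=w$ and $f_{g^*g^*}=w^2(4J-3)$. Hence $V(g^*)=\frac12\langle w^2(4J-2)\rangle=\langle w\rangle$.

Let $\mathcal N$ be the space of centered square integrable functions of $u$ that are orthogonal to every $\psi_k$. Integration by parts gives $\phi_0^\circ=\phi_0-E\phi_0-\sum_kE(\phi_0\psi_k)u_k$. Because $J$ is bounded, this formula defines a bounded projection onto $\mathcal N$. The space $\mathcal T$ is dense in $L^2$, and $V$ is continuous on $L^2$. So (2) is the infimum of $V$ over $u_0+\mathcal N=g_0^*+\mathcal N$.

For $e_0\in\mathcal N$, the cross term in $V(g^*+e)$ is
$$E(g_0^*e_0)+\sum_kw_kE(e_0u_k)=0 .$$
Thus $V(g^*+e)=V(g^*)+V(e)\ge V(g^*)$, which proves (3).

We prove (4) in three steps.

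*Step 1: the prior.* Fix a centered array with score $\zeta$, and put
$$\Xi=J^2-2|f_{\psi\zeta}|^2+f_{\zeta\zeta}^2 .$$
By (17), $\zeta$ is uncorrelated with $u$ at all lags, so $|f_{\psi\zeta}|^2\le(J-1)f_{\zeta\zeta}$. It follows that $\Xi\ge2J-1\ge1$. We now let $w=1/\Xi$, which is even, positive and continuous.

Choose $h'>h$ with $h'C(K)(2/D)^{1/2}<\bar h$. On the lags $\ell<j\le m$, draw
$$\theta\sim N(0,\Pi),\qquad\Pi=\frac{h'}{\langle w\rangle}\Big(\frac2{mD}\Big)^{1/2}\mathbf K\mathbf T(w)\mathbf K .$$
Since $|\Pi|_{op}=O(m^{-1/2})$, we have
$$h_n(a)\to_ph',\qquad|\theta|^2/\sqrt m\to_ph'C(K)(2/D)^{1/2},\qquad\Big(\sum_j\theta_j\Big)^2=O_p(\sqrt m).$$
So $\theta$ is typical with probability tending to one. Condition the prior on this event.

Let $E^1$ denote expectation for $\Psi u$ under the resulting mixture of the alternatives (1). Let $E^0$ denote the same for the mixture of the white noises in Lemma 5.5. The latter processes lie in one class $\mathcal W(R)$. Hence
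$$\limsup E^0\tau_n\le\alpha,\qquad\inf_{a\in\mathcal A_n(h,\bar h)}E_a\tau_n\le E^1\tau_n.\tag{22}$$

*Step 2: the limit of the mixtures.* For $i=0,1$, let $W^i$ and $\Sigma_i$ be the corresponding $W$ and $\Sigma_W$. Integrating the exponential in Lemma 5.6(b) over the unconditioned prior gives
$$L_i=\det(I+\Pi\Sigma_i)^{-1/2}\exp(\tfrac12W^{i\prime}M_iW^i),\qquad M_i=\Pi^{1/2}(I+\Pi^{1/2}\Sigma_i\Pi^{1/2})^{-1}\Pi^{1/2}.$$
Here $|M_i-\Pi|_{op}=O(1/m)$. Each eigenvalue $x$ of $\Pi\Sigma_i$ is $O(m^{-1/2})$, and $x/(1+x)-\log(1+x)=-x^2/2+O(x^3)$. By (20) and Lemma 5.1(b), under the law of $u$,
$$\log L_i=\Lambda_i-\tfrac14\operatorname{tr}(\Pi\Sigma_i)^2+o_p(1),\qquad\Lambda_i=\tfrac12(W^{i\prime}\Pi W^i-\operatorname{tr}\Pi\Sigma_i).$$

Apply Lemma 5.2 to $(u,\psi,\zeta)$ and use (7). The pair $(\Lambda_0,\Lambda_1)$ converges to a centered Gaussian pair $(G_0,G_1)$. The pair $(L_0,L_1)$ converges to $(\bar L_0,\bar L_1)$, where $\bar L_i=\exp\{G_i-\operatorname{var}(G_i)/2\}$. Moreover,
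$$\operatorname{var}(G_1-G_0)=\frac{h'^2}{\langle w\rangle^2}\big\langle w^2(J^2-2|f_{\psi\zeta}|^2+f_{\zeta\zeta}^2)\big\rangle=\frac{h'^2}{\langle w\rangle}.\tag{23}$$

We also need $L_i$ to be tight under the $i$th mixture. By Lemma 5.6(a), $v=W^i(\Psi u)-W^i(u)$ equals $\Sigma_i\theta+o_p(1)$ in norm. Therefore
$$\log L_i(\Psi u)-\log L_i(u)=W^i(u)'M_iv+\tfrac12v'M_iv=O_p(1).$$
Here we used $|M_i|_{op}=O(m^{-1/2})$, $|W^i|=O_p(\sqrt m)$, $|\theta|=O(m^{1/4})$ and $\|W^{i\prime}M_i\Sigma_i\theta\|_2=O(m^{-1/4})$.

*Step 3: the power bound.* Take a subsequence along which $E^1\tau_n$ tends to its upper limit. Pass to a further subsequence along which $(\tau_n,L_0,L_1)$ converges in law, under $u$, to $(\tau,\bar L_0,\bar L_1)$.

Apply Lemma 5.6(b) to $\tau_n{\bf 1}(L_i\le c)$ and integrate over the prior. Let $n\to\infty$ and then $c\to\infty$. By tightness, $\limsup E^i\tau_n\le E(\tau\bar L_i)$. The same argument applies to $1-\tau_n$, and $E\bar L_i=1$. Hence $E^i\tau_n\to E(\tau\bar L_i)$.

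By (22), $E(\tau\bar L_0)\le\alpha$. The laws with densities $\bar L_0$ and $\bar L_1$ form a Gaussian shift experiment, with squared distance (23). The Neyman–Pearson lemma gives
$$\limsup E^1\tau_n\le\Phi\big(h'\langle1/\Xi\rangle^{-1/2}-z_\alpha\big).$$

Finally, use Lemma 5.4 to let $\zeta_0\to\psi_0-u_0$ in $L^2$. Then $f_{\zeta\zeta}$ and $f_{\psi\zeta}$ converge to $J-1$ in $L^1$, so $\Xi\to2J-1$ in measure. By bounded convergence and (3), $\langle1/\Xi\rangle\to\mathcal V(u)$. Letting $h'\downarrow h$ and using (22) proves (4). The bound is attained by Theorem 2.1(a) and (c). ◇
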